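\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\def\Vec{{\operatorname{Vec}}}
\def\sVec{{\operatorname{sVec}}}
\def\Rep{{\operatorname{Rep}}}
\def\Aut{{\operatorname{Aut}}}
\def\Hom{{\operatorname{Hom}}}
\def\End{{\operatorname{End}}}
\def\FPdim{{\operatorname{FPdim}}}
\def\ad{{\rm ad}}
\def\pt{{\rm pt}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\g{\mathfrak{g}}
\newcommand\ol[1]{\overline{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}

\title{Reverse Module Categories and Composition Factors of Vertex Operator Algebras}
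\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Ng and Ren conjectured that the reverse of the module category $\cM_V$ of a strongly regular vertex operator algebra $V$ is again the module category of a vertex operator algebra. We prove the conjecture whenever $\cM_V$ is weakly group-theoretical, with no other assumption on $V$. For arbitrary $V$, we attach to $\cM_V$ a finite list of composition factors, each simple up to a fermion, and reduce the conjecture to a realization property of the individual factors. As applications, we prove the conjecture for strongly regular orbifolds of lattice, holomorphic and affine vertex operator algebras of types $ABCDE$ by arbitrary finite groups, without any equivariance hypothesis.
\end{abstract}

\section{Introduction}

The modules of a strongly regular vertex operator algebra $V$ form a modular tensor category $\cM_V$ \cite{H}. Inverting the braiding gives another modular tensor category $\ol{\cM_V}$, but no corresponding operation on vertex operator algebras is known. Call $V$ \emph{reversible} if $\ol{\cM_V}$ is braided equivalent to $\cM_U$ for some strongly regular $U$. The following is a slightly strengthened form of a conjecture of Dong, Ng and Ren \cite{DNR}, who ask only that $U$ be rational and $C_2$-cofinite.

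\begin{conj}\label{conj}
Every strongly regular vertex operator algebra is reversible.
\end{conj}

By \cite{DNR}, this says that $V$ is one of a pair of strongly regular mutual commutants in a holomorphic vertex operator algebra. The conjecture was proved there for lattice vertex operator algebras. Dong, Li, Ren and Wang \cite{DLRW} showed that reversibility passes to tensor products, extensions and suitable cosets. They deduced it for the unitary Virasoro algebras, the affine algebras of types $ABCDE$, and related $W$-algebras and parafermion algebras. For an orbifold $V^G$, they assume that a reverse of $V$ is given together with a compatible action of $G$.

These results start from a known presentation of $V$. Our aim is to decide reversibility from the category $\cM_V$ alone. The first result covers the categories that are built from finite groups.

\begin{thm}\label{thmA}
Let $V$ be a strongly regular vertex operator algebra. If $\cM_V$ is weakly group-theoretical, then $V$ is reversible.
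\end{thm}

This applies, for example, when $\FPdim(\cM_V)$ is an integer with at most two repeated prime factors. Realization theorems are available for twisted group doubles and for certain related families \cite{EG,GR}, but we know of none for all weakly group-theoretical modular categories. Our proof does not need one, because it builds the reverse out of $V$ itself. The main step is a vertex algebra version of Zarhin's four squares trick \cite{Z}, which has the advantage of commuting with all automorphisms.

The second result concerns arbitrary $V$. In Section \ref{sec:red} we define the \emph{composition factors} of $\cM_V$. They are braided fusion categories whose only proper fusion subcategories are $\Vec$ and possibly $\sVec$. We say that such a category $\cB$ has \emph{property} (R) if $\ol{\cB}$ embeds in some $\cM_U$ with weakly group-theoretical centralizer, in such a way that all its braided autoequivalences come from a finite group of automorphisms of $U$ (Definition \ref{defR}).

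\begin{thm}\label{thmB}
Let $V$ be a strongly regular vertex operator algebra. If every composition factor of $\cM_V$ has property {\rm (R)}, then $V$ is reversible.
\end{thm}

Thus the way in which the factors are assembled causes no further obstruction. In particular, pointed parts, permutations of factors and cohomological data never do. We do not prove Conjecture \ref{conj} in full: property (R) remains open for a general composition factor.

Besides \cite{DNR,DLRW}, the proofs rely on three earlier results. These are the solution of the orbifold problem by Riesen \cite{R} and McRae \cite{Mc}, the theory of cores of Drinfeld, Gelaki, Nikshych and Ostrik \cite{DGNO}, and Natale's description of weakly group-theoretical cores \cite{N2}. Our analysis of composition factors follows the ideas of \cite{DGNO,DMNO,DNO}.

Section \ref{sec:basics} collects the results that we quote. Section \ref{sec:ext} constructs embeddings to which finite automorphism groups extend. Section \ref{sec:orb} passes to fixed points and proves Theorem \ref{thmA}, and Section \ref{sec:red} proves Theorem \ref{thmB}. Section \ref{sec:app} gives applications.

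\section{Basics on vertex operator algebras and tensor categories}\label{sec:basics}

In this section we fix notation and state the known results used later. Our conventions are those of \cite{DLRW}.

A vertex operator algebra is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. It is \emph{strongly regular} if, in addition, every irreducible module other than the algebra itself has positive conformal weight. In that case the categorical dimensions in $\cM_V$ are the Frobenius--Perron dimensions \cite{DJX}. Hence the twist $\theta=e^{2\pi iL(0)}$ is determined by the braiding, and it is preserved by braided tensor functors between subcategories of such categories.

Tensor products of strongly regular algebras are strongly regular, and $\cM_{V\ot U}\simeq\cM_V\bt\cM_U$. An automorphism $g$ of $V$ induces a braided autoequivalence $g_*$ of $\cM_V$, which replaces $Y_M(v,z)$ by $Y_M(g^{-1}v,z)$. We write $\ot$ for the tensor product inside a category and $\bt$ for the Deligne product.

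\begin{thm}[\cite{KO,HKL,CKM}]\label{thm:ext}
Let $V$ be strongly regular. Every connected \'etale algebra $A$ in $\cM_V$ with trivial twist is a strongly regular vertex operator algebra containing $V$ as a conformal subalgebra, and $\cM_A$ is braided equivalent to the category of local $A$-modules in $\cM_V$. Isomorphisms of such algebras are the isomorphisms of vertex operator algebras that are the identity on $V$.
\end{thm}

\begin{thm}\label{thm:orb}
Let $\Gamma$ be a finite group acting faithfully on a strongly rational vertex operator algebra $V$.
\begin{enumerate}[label=(\arabic*)]
\item {\rm\cite{R,Mc}} The algebra $V^\Gamma$ is strongly rational. The $g$-twisted $V$-modules, for $g\in\Gamma$, form a $\Gamma$-graded extension of $\cM_V$ whose equivariantization is $\cM_{V^\Gamma}$. In particular, each irreducible $V^\Gamma$-module occurs in an irreducible $g$-twisted $V$-module for some $g$.
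\item {\rm\cite{DNR}} If $V$ is holomorphic and $V^\Gamma$ is strongly regular, then $\cM_{V^\Gamma}\simeq\cZ(\Vec_\Gamma^{\alpha(V)})$ for a class $\alpha(V)\in H^3(\Gamma,\mathbb{C}^\times)$. For two such algebras and the diagonal action, $\alpha(V\ot V')=\alpha(V)+\alpha(V')$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{DNR}, \cite[Section 3]{DLRW}}]\label{thm:known}
Let $V$, $U$ and $A$ be strongly regular.
\begin{enumerate}[label=(\arabic*)]
\item We have $\ol{\cM_V}\simeq\cM_U$ if and only if $V\ot U$ is a conformal subalgebra of a holomorphic vertex operator algebra in which $V$ and $U$ are mutual commutants.
\item If $V\ot U$ is a conformal subalgebra of $A$, then the commutant $C_A(V)$ is strongly regular. If moreover $C_A(U)=V$ and $A$ is reversible, then $V$ is reversible.
\item A simple conformal extension of a reversible algebra is reversible.
\end{enumerate}
\end{thm}

We now turn to fusion categories. We write $\cC_\pt$ for the subcategory generated by the invertible objects, and $\cC_\ad$ for the subcategory generated by the objects $X\ot X^*$ with $X$ simple. The category $\cC$ is a graded extension of $\cC_\ad$ \cite{GN}.

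A fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to one obtained from $\Vec$ by a sequence of graded extensions. This class is closed under graded extensions, equivariantizations, Deligne products, fusion subcategories and images of tensor functors \cite[Proposition 4.1]{ENO}.

For a fusion subcategory $\cK$ of a modular tensor category $\cC$, let $\cK^\perp$ be its M\"uger centralizer. Then $\cK^{\perp\perp}=\cK$ and $(\cC_\pt)^\perp=\cC_\ad$ \cite{DGNO,GN}.

Let $V$ be strongly regular, and let $\Rep(G)\subset\cM_V$ be a maximal Tannakian subcategory. The algebra of functions on $G$ is a connected \'etale algebra with trivial twist, on which $G$ acts by translations. By Theorem \ref{thm:ext}, it is a strongly regular extension $\widetilde V$ of $V$ with
\begin{equation}\label{eq:core}
G\subset\Aut(\widetilde V),\qquad \widetilde V^G=V .
\end{equation}
The category $\cM_{\widetilde V}$ is the \emph{core} of $\cM_V$.

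\begin{thm}\label{thm:core}
\begin{enumerate}[label=(\arabic*)]
\item {\rm\cite[Section 5]{DGNO}} Up to braided equivalence, the core does not depend on the maximal Tannakian subcategory. It has no nontrivial Tannakian subcategory that is stable under all braided autoequivalences.
\item {\rm\cite[Theorem 1.1]{N2}} The core of a weakly group-theoretical braided fusion category is either pointed, or the Deligne product of a pointed category and an Ising category.
\end{enumerate}
\end{thm}

\section{Equivariant embeddings and extensions}\label{sec:ext}

In this section we embed a vertex operator algebra in one with a simpler module category, in such a way that a given finite group of automorphisms extends. We allow the group to be replaced by a finite extension of itself, and this removes all cohomological obstructions. All vertex operator algebras in this section are strongly regular.

\begin{defn}
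We call $V$ a \emph{factor} of $A$ if there is a strongly regular $U$ such that $V\ot U$ is a conformal subalgebra of $A$ and $C_A(U)=V$.

Let $G\subset\Aut(V)$ be finite. We call $V$ a \emph{$G$-factor} of $A$ if, in addition, some finite subgroup $\Gamma\subset\Aut(A)$ preserves $V$ and restricts onto $G$. We then say that $\Gamma$ \emph{covers} $G$.
\end{defn}

Let $L^U(0)$ be the weight operator of $U$ acting on $A$. It is semisimple with nonnegative eigenvalues, and $C_A(U)=\ker L^U(0)$ because $U$ is strongly regular. By Theorem \ref{thm:known}(2) we may always take $U=C_A(V)$, and this subalgebra is preserved by $\Gamma$.

\begin{lem}\label{lem:trans}
If $V$ is a factor of $A$ and $A$ is a factor of $A'$, then $V$ is a factor of $A'$. If $\Gamma\subset\Aut(A)$ covers $G$ and $\Gamma'\subset\Aut(A')$ covers $\Gamma$, then $\Gamma'$ covers $G$.
\end{lem}

\begin{proof}
Let $V\ot U\subset A$ and $A\ot U'\subset A'$ be as in the definition. The operators $L^U(0)$ and $L^{U'}(0)$ on $A'$ commute and are nonnegative. So the kernel of their sum is $\ker L^U(0)\cap A=V$. The second statement is immediate.
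\end{proof}

\begin{lem}\label{lem:lift}
Let $A$ be an extension of $V$ as in Theorem \ref{thm:ext}, and let $G\subset\Aut(V)$ be finite. Suppose that $g_*A\cong A$ as algebras for all $g\in G$. Then the automorphisms of $A$ that restrict to elements of $G$ form a finite group, which maps onto $G$.
\end{lem}

\begin{proof}
The algebra $g_*A$ is the vertex operator algebra $A$ with the embedding $v\mapsto g^{-1}v$ of $V$. An algebra isomorphism $g_*A\to A$ is therefore an automorphism of $A$ that restricts to $g$.

The kernel of restriction consists of the algebra automorphisms $\gamma$ of $A$ in $\cM_V$. Twisting the right action of $A$ on itself by $\gamma$ gives a simple $A$-bimodule. The endomorphisms of $A$ as a left module are scalars, so different $\gamma$ give nonisomorphic bimodules. Since $A$ is separable, it has only finitely many simple bimodules.
\end{proof}

We first treat pointed categories.

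\begin{prop}\label{prop:pointed}
If $\cM_V$ is pointed, then $V$ is a $G$-factor of a holomorphic vertex operator algebra for every finite $G\subset\Aut(V)$.
\end{prop}

\begin{proof}
Let $D$ be the group of irreducible $V$-modules, and let $q:D\to\mathbb{Q}/\mathbb{Z}$ be the nondegenerate quadratic form given by conformal weights. Choose $N\ge2$ with $Nq=0$. Then $ND=0$ by nondegeneracy. Write $N-1=a^2+b^2+c^2+d^2$ with $a,b,c,d\in\mathbb{Z}$, and put
\[
Q=\begin{pmatrix}a&-b&-c&-d\\ b&a&-d&c\\ c&d&a&-b\\ d&-c&b&a\end{pmatrix},
\qquad\text{so that}\quad Q^tQ=(N-1)I .
\]
Extend $q$ to orthogonal sums of copies of $D$. The columns of $Q$ are orthogonal and have norm $N-1$, so $q(Qx)=(N-1)q(x)=-q(x)$ for $x\in D^4$. Hence
\[
I_Q=\{(x,Qx)\mid x\in D^4\}\subset D^8
\]
is an isotropic subgroup of order $|D|^4$. The corresponding simple current extension $H$ of $V^{\ot8}$ is holomorphic.

The matrix $Q$ is injective on $D^4$, since $Q^tQ$ acts as $-1$. So $I_Q$ meets the first copy of $D$ trivially. The commutant in $H$ of the last seven copies of $V$ is therefore the first copy.

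The group $G$ acts on $D$ by group automorphisms. Its diagonal action on $D^4$ commutes with the integer matrix $Q$, so $G$ preserves $I_Q$. A simple current extension is determined up to isomorphism by its underlying module \cite[Proposition 5.3]{DM}. Lemma \ref{lem:lift}, applied to the diagonal action of $G$ on $V^{\ot8}$, now gives a finite group covering $G$.
\end{proof}

\begin{prop}\label{prop:ising}
Suppose that $(\cM_V)_\ad$ is $\Vec$ or $\sVec$. Then $V$ is a $G$-factor of a holomorphic vertex operator algebra for every finite $G\subset\Aut(V)$.
\end{prop}

\begin{proof}
In the first case $\cM_V$ is pointed. In the second, let $\psi$ be the nontrivial simple object of $(\cM_V)_\ad$. It has twist $-1$, and its isomorphism class is fixed by $G$. Let $A$ be the simple current extension of $V\ot V$ by $\psi\bt\psi$. The first copy of $V$ is a factor of $A$, and it is a $G$-factor by Lemma \ref{lem:lift}.

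We claim that $\cM_A$ is pointed. A noninvertible simple object $X$ of $\cM_V$ satisfies $X\ot X^*=\mathbf 1\oplus\psi$. So it has dimension $\sqrt2$, and $\psi\ot X\cong X$. Since $((\cM_V)_\ad)^\perp=(\cM_V)_\pt$, the double braiding of $\psi$ with a simple object is $1$ if that object is invertible, and $-1$ otherwise.

Every simple local $A$-module is thus a summand of a free module on $X\bt Y$, where $X$ and $Y$ are both invertible or both noninvertible. In the first case the free module is invertible. In the second it has dimension $2$ and a two-dimensional endomorphism algebra, so it is a sum of two invertible objects. This proves the claim, and we conclude by Proposition \ref{prop:pointed} and Lemma \ref{lem:trans}.
\end{proof}

The next result cancels a subcategory of $\cM_V$ against its reverse. The gluing is the standard one \cite{DMNO,CKM2}. We need it for subcategories that may be degenerate, and for functors that need not be full.

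\begin{prop}\label{prop:glue}
Let $G\subset\Aut(V)$ and $\Lambda\subset\Aut(U)$ be finite groups, and let $\cK\subset\cM_U$ be a $\Lambda$-stable fusion subcategory. Let $F:\ol{\cK}\to\cM_V$ be a braided tensor functor, and let $\cJ$ be the fusion subcategory generated by its image. Assume the following.
\begin{enumerate}[label=(\alph*)]
\item The centralizers $\cJ^\perp\subset\cM_V$ and $\cK^\perp\subset\cM_U$ are weakly group-theoretical.
\item The category $\cJ\cap\cJ^\perp$ is pointed.
\item For each $g\in G$ there is $k\in\Lambda$ with $g_*\circ F\cong F\circ k_*$ as tensor functors.
\end{enumerate}
Then $V$ is a $G$-factor of a strongly regular $A$ such that $\cM_A$ is weakly group-theoretical.
\end{prop}

\begin{proof}
The functor
\[
T:\cJ\bt\cK\longrightarrow\cJ,\qquad X\bt Y\longmapsto X\ot F(Y),
\]
is a surjective central tensor functor. Let $A$ be the value of its right adjoint on $\mathbf 1$. By \cite[Lemma 3.5]{DMNO}, $A$ is a connected \'etale algebra, and there is an equivalence $(\cJ\bt\cK)_A\simeq\cJ$ that identifies the free module functor with $T$. As an object,
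\[
A=\bigoplus_{Y}F(Y)^*\bt Y,
\]
where $Y$ runs over the simple objects of $\cK$. Since $F$ inverts twists, $A$ has trivial twist. So $A$ is a strongly regular extension of $V\ot U$, and the decomposition shows that $C_A(U)=V$.

For $(g,k)$ as in (c), we have $T\circ(g_*\bt k_*)\cong g_*\circ T$ as tensor functors. Hence $(g\ot k)_*A\cong A$ as algebras. The pairs in $G\times\Lambda$ that preserve the isomorphism class of $A$ therefore form a subgroup mapping onto $G$. By Lemma \ref{lem:lift}, $V$ is a $G$-factor of $A$.

It remains to study $\cM_A$. Put $\cP=\cJ^\perp\bt\cK^\perp$, which is the centralizer of $\cJ\bt\cK$ in $\cM_{V\ot U}$. Objects of $\cP$ centralize $A$, so the free module functor maps $\cP$ to $\cM_A$. Its image generates a fusion subcategory $\cQ$, which is weakly group-theoretical by (a).

Let $M$ be a simple object of $\cQ^\perp\subset\cM_A$. For $P\in\cP$ we have $(A\ot P)\ot_AM\cong P\ot M$, and this identifies the double braidings. So the object underlying $M$ centralizes $\cP$, and it lies in $\cP^\perp=\cJ\bt\cK$. By the equivalence above, $M$ is the free module on $X\bt\mathbf 1$ for a simple object $X$ of $\cJ$. As $M$ is local, $X\bt\mathbf 1$ centralizes $A$, and so $X$ centralizes $\cJ$. By (b), $X$ is invertible, and hence so is $M$.

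We have shown that $\cQ^\perp\subset(\cM_A)_\pt$. Taking centralizers gives $(\cM_A)_\ad\subset\cQ$. Thus $\cM_A$ is a graded extension of a weakly group-theoretical category.
\end{proof}

\section{Reverse categories for orbifolds}\label{sec:orb}

In this section we pass from $G$-factors to fixed point algebras and prove Theorem \ref{thmA}. The covering group may have twisted sectors about which nothing is known. We make their weights positive by adding an auxiliary holomorphic algebra.

For a finite group $\Gamma$ and an integer $m\ge1$, put
\[
E_m=V_{E_8}^{\ot m|\Gamma|},
\]
where $\Gamma$ permutes the tensor factors with $m$ free orbits. Let $g\in\Gamma$ have order $r>1$. By \cite{BDM}, every admissible $g$-twisted $E_m$-module is a sum of copies of one irreducible module, whose conformal weight is
\begin{equation}\label{eq:weight}
\frac{m|\Gamma|}{r}\cdot\frac{8(r^2-1)}{24r}=\frac{m|\Gamma|}{3}\Big(1-\frac1{r^2}\Big)\ge\frac m2 .
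\end{equation}

\begin{lem}\label{lem:pos}
Let $\Gamma$ act, not necessarily faithfully, on a strongly regular $X$. For all large $m$, every irreducible $g$-twisted $X\ot E_m$-module with $g\ne1$ has positive conformal weight, and $(X\ot E_m)^\Gamma$ is strongly regular.
\end{lem}

\begin{proof}
The algebra $X^\Gamma$ is strongly rational. So the weights of all its irreducible modules are at least $-C$, for a constant $C$ independent of $m$. An irreducible $g$-twisted $X\ot E_m$-module is a direct sum of irreducible $X^\Gamma\ot E_m^\Gamma$-modules. By \eqref{eq:weight}, its weights are at least $m/2-C$ when $g\neq1$, and this is positive for large $m$.

In the irreducible untwisted modules, the only vectors of nonpositive weight are the multiples of the vacuum. The last assertion now follows from Theorem \ref{thm:orb}(1).
\end{proof}

\begin{prop}\label{prop:fixed}
Let $V$ be a $G$-factor of $A$, let $\Gamma$ cover $G$, and assume that $V^G$ is strongly regular. For all large $m$, the algebra $(A\ot E_m)^\Gamma$ is strongly regular and has $V^G$ as a factor.
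\end{prop}

\begin{proof}
Let $U=C_A(V)$. By Lemma \ref{lem:pos}, both $(A\ot E_m)^\Gamma$ and $(U\ot E_m)^\Gamma$ are strongly regular for large $m$. The inclusion
\[
V^G\ot(U\ot E_m)^\Gamma\subset(A\ot E_m)^\Gamma
\]
is conformal. The kernel of $L^U(0)+L^{E_m}(0)$ on $A\ot E_m$ is $V$. So its kernel on the fixed points is $V^\Gamma=V^G$.
\end{proof}

\begin{prop}\label{prop:hol}
If $V$ is a $G$-factor of a holomorphic vertex operator algebra and $V^G$ is strongly regular, then $V^G$ is reversible.
\end{prop}

\begin{proof}
Let $H$ be the holomorphic algebra, and let $\Gamma$ cover $G$. Put $K=H\ot E_m$ with $m$ large. By Proposition \ref{prop:fixed} and Theorem \ref{thm:known}(2), it suffices to show that $K^\Gamma$ is reversible.

A holomorphic algebra has a unique irreducible $g$-twisted module for each $g$ \cite{DLM}. For $K^{\ot j}$ it is the $j$-th tensor power of the one for $K$, so it has positive weight when $g\ne1$. Hence $(K^{\ot j})^\Gamma$ is strongly regular for every $j\ge1$.

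Take $j=2|\Gamma|-1$. The group $H^3(\Gamma,\mathbb{C}^\times)$ is annihilated by $|\Gamma|$, so $j\alpha(K)=-\alpha(K)$. By Theorem \ref{thm:orb}(2),
\[
\cM_{(K^{\ot j})^\Gamma}\simeq\cZ(\Vec_\Gamma^{-\alpha(K)})\simeq\ol{\cZ(\Vec_\Gamma^{\alpha(K)})}\simeq\ol{\cM_{K^\Gamma}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $V=\widetilde V^G$ as in \eqref{eq:core}. By Theorem \ref{thm:core}(2), the category $(\cM_{\widetilde V})_\ad$ is $\Vec$ or $\sVec$. By Proposition \ref{prop:ising}, $\widetilde V$ is a $G$-factor of a holomorphic vertex operator algebra. By Proposition \ref{prop:hol}, $V$ is reversible.
\end{proof}

Theorem \ref{thmA} allows us to weaken the hypothesis of Proposition \ref{prop:hol}. This is the form used in the rest of the paper.

\begin{thm}\label{thm:crit}
Let $V$ be a $G$-factor of a strongly regular $A$ such that $\cM_A$ is weakly group-theoretical. If $V^G$ is strongly regular, then $V^G$ is reversible.
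\end{thm}

\begin{proof}
Let $\Gamma$ cover $G$. By Proposition \ref{prop:fixed}, $V^G$ is a factor of the strongly regular algebra $(A\ot E_m)^\Gamma$. By Theorem \ref{thm:orb}(1), the module category of this algebra is an equivariantization of a graded extension of $\cM_{A\ot E_m}\simeq\cM_A$. It is therefore weakly group-theoretical. Apply Theorem \ref{thmA} and Theorem \ref{thm:known}(2).
\end{proof}

\section{Reduction to composition factors}\label{sec:red}

In this section $V$ is an arbitrary strongly regular vertex operator algebra, and $\cD=\cM_{\widetilde V}$ is the core of $\cM_V$. We show that all of $\cD$, apart from a weakly group-theoretical part, is accounted for by a canonical family of subcategories that centralize one another.

\begin{defn}
The \emph{composition factors} of $\cM_V$ are the minimal nonpointed fusion subcategories $\cB_1,\dots,\cB_r$ of $\cD_\ad$.
\end{defn}

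By Theorem \ref{thm:core}, they depend only on $\cM_V$ up to braided equivalence, and $r=0$ when $\cM_V$ is weakly group-theoretical. Every braided autoequivalence of $\cD$ permutes them.

\begin{lem}\label{lem:factors}
Let $\cJ$ be the fusion subcategory generated by $\cB_1,\dots,\cB_r$, and put $\cS=\cD_\ad\cap\cD_\pt$.
\begin{enumerate}[label=(\arabic*)]
\item The category $\cS$ is $\Vec$ or $\sVec$, and it contains every proper fusion subcategory of each $\cB_i$.
\item For $i\ne j$, the categories $\cB_i$ and $\cB_j$ centralize each other.
\item We have $\cJ^\perp\cap\cD_\ad\subset\cS$. In particular, $\cJ^\perp$ is weakly group-theoretical and $\cJ\cap\cJ^\perp$ is pointed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\cD_\pt=(\cD_\ad)^\perp$, the category $\cS$ is pointed and symmetric. The twist is a character of its group of simple objects. The kernel of this character spans a Tannakian subcategory that is stable under all braided autoequivalences of $\cD$, and so it is trivial by Theorem \ref{thm:core}(1). Hence $\cS$ is $\Vec$ or $\sVec$. A proper subcategory of $\cB_i$ is pointed by minimality, so it lies in $\cS$.

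(2) Suppose that $\cS$ has a nontrivial simple object $\psi$, and let $X\in\cD_\ad$ be simple. Then $\psi$ centralizes $X$, so $\theta_{\psi\ot X}=-\theta_X$ and $\psi\ot X\not\cong X$. In either case, therefore,
\begin{equation}\label{eq:nopsi}
\text{the only simple summand of $X\ot X^*$ that lies in $\cS$ is $\mathbf 1$.}
\end{equation}
If $(\cB_i)_\ad$ were proper in $\cB_i$, then it would lie in $\cS$, and \eqref{eq:nopsi} would force $\cB_i$ to be pointed. So $(\cB_i)_\ad=\cB_i$.

Now let $X\in\cB_i$ and $Y\in\cB_j$ be simple, with $i\ne j$. We have $\cB_i\cap\cB_j\subset\cS$. By \eqref{eq:nopsi}, the space
\[
\End(X\ot Y)\cong\Hom(X^*\ot X,\,Y\ot Y^*)
\]
is one-dimensional. The double braiding of $X$ and $Y$ is then a scalar, and so $X\ot X^*$ centralizes $Y$. Hence $\cB_i=(\cB_i)_\ad$ centralizes $\cB_j$.

(3) We first show that no $\cB_i$ is symmetric. On a symmetric category the twist takes the values $\pm1$ and is multiplicative, so it is trivial on the adjoint subcategory. A symmetric $\cB_i=(\cB_i)_\ad$ thus has trivial twist. By (2), the symmetric $\cB_i$ together generate a symmetric subcategory with trivial twist and positive dimensions, which is Tannakian. It is stable under all braided autoequivalences, and so it is trivial by Theorem \ref{thm:core}(1).

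If $\cJ^\perp\cap\cD_\ad$ were not pointed, it would contain some $\cB_i$. That factor would centralize itself, which we have just excluded. So $\cJ^\perp\cap\cD_\ad\subset\cS$. This gives $\cJ\cap\cJ^\perp\subset\cS$ and $(\cJ^\perp)_\ad\subset\cS$. In particular, $\cJ^\perp$ is a graded extension of a pointed category.
\end{proof}

\begin{defn}\label{defR}
A braided fusion category $\cB$ has \emph{property} {\rm(R)} if there exist a strongly regular $U$, a finite group $\Lambda\subset\Aut(U)$ and a $\Lambda$-stable fusion subcategory $\cK\subset\cM_U$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $\ol\cK$ is braided equivalent to $\cB$;
\item $\cK^\perp$ is weakly group-theoretical;
\item every braided autoequivalence of $\cK$ is isomorphic to $k_*$ for some $k\in\Lambda$.
\end{enumerate}
\end{defn}

Condition (3) concerns only isomorphism classes of autoequivalences. It is vacuous when $\cB$ has no nontrivial ones.

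\begin{proof}[Proof of Theorem \ref{thmB}]
Write $V=\widetilde V^G$ as in \eqref{eq:core}. For each $i$, choose $(U_i,\Lambda_i,\cK_i)$ as in Definition \ref{defR}, together with a braided equivalence $F_i:\ol{\cK_i}\to\cB_i$. We use the same triple for factors that are braided equivalent. Put
\[
U=U_1\ot\cdots\ot U_r,\qquad \cK=\cK_1\bt\cdots\bt\cK_r\subset\cM_U .
\]
Let $\Lambda\subset\Aut(U)$ be the finite group generated by the $\Lambda_i$ and by the permutations of tensor factors that carry the same triple. By Lemma \ref{lem:factors}(2), the formula
\[
F(Y_1\bt\cdots\bt Y_r)=F_1(Y_1)\ot\cdots\ot F_r(Y_r)
\]
defines a braided tensor functor $F:\ol\cK\to\cD$. Its image generates $\cJ$.

We check the hypotheses of Proposition \ref{prop:glue} for $\widetilde V$. Conditions (a) and (b) follow from Lemma \ref{lem:factors}(3) and from $\cK^\perp=\cK_1^\perp\bt\cdots\bt\cK_r^\perp$.

For (c), let $g\in G$. There is a permutation $\sigma$ with $g_*\cB_i=\cB_{\sigma(i)}$, and the indices $i$ and $\sigma(i)$ carry the same triple. The functor $F_{\sigma(i)}^{-1}\circ g_*\circ F_i$ is a braided autoequivalence of $\ol{\cK_i}$, so it is isomorphic to $(k_i)_*$ for some $k_i\in\Lambda_i$. Put
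\[
k=\sigma\circ(k_1\ot\cdots\ot k_r)\in\Lambda .
\]
The braided functors $g_*\circ F$ and $F\circ k_*$ have isomorphic restrictions to each $\ol{\cK_i}$. A braided tensor functor on a Deligne product is the tensor product of its restrictions, so these two functors are isomorphic.

By Proposition \ref{prop:glue}, $\widetilde V$ is a $G$-factor of a strongly regular algebra whose module category is weakly group-theoretical. By Theorem \ref{thm:crit}, $V=\widetilde V^G$ is reversible.
\end{proof}

\section{Applications}\label{sec:app}

We now specialize the general results, beginning with two consequences of Theorem \ref{thmA}. The first depends only on the number $\FPdim(\cM_V)$.

\begin{coro}
Let $V$ be strongly regular, and assume that $n=\FPdim(\cM_V)$ is an integer. Then $V$ is reversible in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
\item $n=p^aq^bd$, where $p,q$ are primes and $d$ is square-free;
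\item $n<1800$;
\item $n$ is odd and $n<33075$.
\end{enumerate}
\end{coro}

\begin{proof}
In each case $\cM_V$ is weakly group-theoretical by \cite{N1}.
\end{proof}

\begin{coro}
Consider the smallest class of strongly regular vertex operator algebras that contains the lattice and holomorphic ones and is closed under tensor products, simple conformal extensions, and strongly regular orbifolds by arbitrary finite groups. Every member of this class is reversible.
\end{coro}

\begin{proof}
The initial algebras have pointed module categories. Tensor products and orbifolds preserve the weakly group-theoretical property, the latter by Theorem \ref{thm:orb}(1). For an extension $A$ of $V$, the category $\cM_A$ is a fusion subcategory of the image of $\cM_V$ under the free module functor. So extensions preserve the property as well.
\end{proof}

At each orbifold step the group is arbitrary. It need not be induced from the original lattice or holomorphic algebra.

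The next result strengthens \cite[Theorem 4.3]{DLRW}. That theorem requires a faithful action of $G$ on the reverse and a coherent $G$-equivariant equivalence.

\begin{coro}
Let $V$, $U$ and $V^G$ be strongly regular, where $G\subset\Aut(V)$ is finite, and let $F:\ol{\cM_U}\to\cM_V$ be a braided equivalence. Suppose that there is a finite $\Lambda\subset\Aut(U)$ such that each $F^{-1}\circ g_*\circ F$ is isomorphic to $k_*$ for some $k\in\Lambda$. Then $V^G$ is reversible.

In particular, if $V$ is reversible and every $g_*$ is isomorphic to the identity, then $V^G$ is reversible.
\end{coro}

\begin{proof}
Apply Proposition \ref{prop:glue} with $\cK=\cM_U$, and then Theorem \ref{thm:crit}.
\end{proof}

We turn to orbifolds of affine and Virasoro algebras. By \cite[Section 5]{DLRW}, the following are reversible: the unitary Virasoro algebras $L(c_m,0)$, the affine algebras $L_{\widehat\g}(k,0)$ of types $ABCDE$ at all positive integral levels, and those of types $F_4$ and $G_2$ at levels $1$ and $2$.

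\begin{thm}
Let $V$ be strongly regular, with a conformal subalgebra
\[
X=L_1\ot\cdots\ot L_s\ot C .
\]
Assume that each $L_i$ is a unitary Virasoro algebra $L(c_m,0)$ or a reversible affine algebra $L_{\widehat\g}(k,0)$. Assume also that $C$ is strongly regular and that $\cM_C$ is weakly group-theoretical. Let $G\subset\Aut(V)$ be a finite group that preserves $C$ and permutes the $L_i$. If $V^G$ is strongly regular, then it is reversible.

In particular, every strongly regular finite orbifold of an affine algebra $L_{\widehat\g}(k,0)$ of type $A$, $B$, $C$, $D$ or $E$ is reversible.
\end{thm}

\begin{proof}
We first find, for each $i$, an algebra $A_i$ with pointed module category that has $L_i$ as a factor. We also find a group of automorphisms of $A_i$ that preserves $L_i$ and maps onto $\Aut(L_i)$ with finite kernel. There are three cases.

(1) If $L_i$ is a Virasoro algebra, then $\Aut(L_i)$ is trivial. We take a holomorphic $A_i$, using Theorem \ref{thm:known}(1).

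(2) Let $L_i=L_{\widehat\g}(k,0)$ with $\g$ simply laced, so that $\Aut(L_i)=\Aut(\g)$. By \cite{ACL} (see \cite[Section 5]{DLRW}), $L_{\widehat\g}(j+1,0)$ is a factor of $L_{\widehat\g}(j,0)\ot L_{\widehat\g}(1,0)$. By Lemma \ref{lem:trans}, the diagonal copy of $L_i$ is a factor of the lattice algebra $A_i=L_{\widehat\g}(1,0)^{\ot k}$. The group $\Aut(\g)$ acts diagonally on $A_i$.

(3) If $\g$ is not simply laced, then $\Aut(\g)$ is the adjoint group. Take a holomorphic $A_i$, using Theorem \ref{thm:known}(1). The zero modes of $\g$ act locally finitely on $A_i$ by derivations. They integrate to an action of the simply connected group, which maps onto $\Aut(\g)$ with finite kernel.

Make the same choices for isomorphic $L_i$, so that permutations of these also extend. Then $X$ is a factor of $A=A_1\ot\cdots\ot A_s\ot C$, and $\cM_A$ is weakly group-theoretical. Moreover, the restriction of $G$ to $X$ is covered by a finite group of automorphisms of $A$.

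Now form $E_m$ for the group $G$, with $m$ large. Then $X\ot E_m$ is a $G$-factor of $A\ot E_m$, and $(X\ot E_m)^G$ is strongly regular by Lemma \ref{lem:pos}. By Theorem \ref{thm:crit}, $(X\ot E_m)^G$ is reversible. By Theorem \ref{thm:known}(3), so is its extension $(V\ot E_m)^G$. Finally, $V^G$ is a factor of $(V\ot E_m)^G$, by Proposition \ref{prop:fixed} with $A=V$. So $V^G$ is reversible by Theorem \ref{thm:known}(2).
\end{proof}

Our last application is a case of Theorem \ref{thmB} in which nothing is assumed about subalgebras of $V$. Let $\mathcal A_k$ be the subcategory of integer spin modules of $L_{\widehat{\mathfrak{sl}}_2}(k,0)$. For example, $\mathcal A_3$ is a Fibonacci category.

\begin{coro}
Let $V$ be strongly regular. Suppose that each composition factor of $\cM_V$ is braided equivalent to $\mathcal A_k$ or $\ol{\mathcal A_k}$, for some $k\ge3$ that is not divisible by $4$. Then $V$ is reversible.
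\end{coro}

\begin{proof}
The category $\mathcal A_k$ is the adjoint subcategory of the module category of $L_{\widehat{\mathfrak{sl}}_2}(k,0)$, so its centralizer is pointed. It has no nontrivial tensor autoequivalence unless $k=6$ \cite{EM}. For $k=6$, the nontrivial one exchanges two objects with different twists, and so it is not braided.

Hence $\ol{\mathcal A_k}$ has property (R), with $U=L_{\widehat{\mathfrak{sl}}_2}(k,0)$ and trivial $\Lambda$. Likewise $\mathcal A_k$ has property (R), with $U$ a reverse of $L_{\widehat{\mathfrak{sl}}_2}(k,0)$, which exists by \cite{DLRW}. Now apply Theorem \ref{thmB}.
\end{proof}

\end{document}
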